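\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}

\title{Double solvability of knots is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Taehee Kim's bi-filtration $\{\F_{m,n}\}$ approximates the set of doubly
slice knots. Its initial terms $\F_{0,0}$ and $\F_{0.5,0.5}$ are determined
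by the Seifert form. We show that no algorithm decides membership in the next
diagonal term $\F_{1,1}$, or in $\F_{1,n}$ for any $n\ge1$. This is so even
for ribbon knots with one fixed hyperbolic Seifert matrix. The proof rests on
a complete algebraic characterization of doubly $(1)$-solvable knots, in terms
of splittings of the Blanchfield form and spin bordism of metabelian groups.
The search for a suitable splitting can encode an arbitrary Diophantine
equation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All knots are oriented knots in $S^3$. A knot is \emph{doubly slice} if it is
the intersection of an unknotted locally flat 2-sphere in $S^4$ with the
equator. Fox \cite{Fo} asked which knots have this property. Sumners
\cite{Su} found the first obstruction: such a knot has a hyperbolic Seifert
matrix, that is, it is \emph{algebraically doubly slice}. Gilmer and
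Livingston \cite{GL} showed that this condition does not suffice, even for
slice knots.

Kim \cite{K} organized the higher obstructions using the solvable filtration
of Cochran, Orr and Teichner \cite{COT1}. A knot is \emph{$(m,n)$-solvable}
if its zero surgery bounds an $(m)$-solution and an $(n)$-solution whose union
has infinite cyclic fundamental group. These knots form a monoid $\F_{m,n}$
containing all doubly slice knots, and the members of $\F_{m,m}$ are called
\emph{doubly $(m)$-solvable}. Kim used von Neumann $\rho$-invariants to prove
that this bi-filtration is nontrivial. His method was developed further in
\cite{CK,KK}.

The bottom of the bi-filtration is classical. By \cite[Corollary 2.9]{K},
$\F_{0,0}$ consists of the knots with Arf invariant zero and $\F_{0.5,0.5}$ of
the algebraically slice knots. Both conditions can be checked from a Seifert
matrix \cite{L}. Kim also proved that knots in $\F_{1,1}$ have hyperbolic
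Blanchfield form, and he left the converse open. Park and Powell \cite{PP}
disproved the converse with an obstruction in the third homology of a
metabelian group. One might hope that a few more invariants of this kind would
give an effective test for $\F_{1,1}$. Our main theorem shows that there is no
such test.

\begin{thm}\label{thm:main}
Let $S$ be a recursively enumerable set of non-negative integers. There is a
computable sequence of diagrams of ribbon knots $K_e$, $e\ge0$, all having the
same hyperbolic Seifert matrix, with the following properties.
\begin{enumerate}
\item If $e\in S$, then $K_e$ is $(1,n)$-solvable for every $n$.
\item If $e\notin S$, then $K_e$ is not doubly $(1)$-solvable.
\end{enumerate}
Consequently, for each half-integer $n\ge1$, no algorithm decides whether a
knot is $(1,n)$-solvable.
\end{thm}

To prove both parts we need to know exactly which knots are doubly
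$(1)$-solvable. Let $A_K$ be the integral Alexander module of $K$. For a
submodule $P$, the zero surgery on $K$ defines a class
$\theta(K,P)\in\Omega_3^{\Spin}((A_K/P)\rtimes\Z)$; see
Definition~\ref{def:theta}. We call $P$ a \emph{Lagrangian} if $P=P^\perp$
with respect to the Blanchfield form.

\begin{thm}\label{thm:criterion}
A knot $K$ is doubly $(1)$-solvable if and only if there are Lagrangians
$P_1$ and $P_2$ such that
\[
A_K=P_1\oplus P_2\qquad\text{and}\qquad \theta(K,P_1)=0,\quad\theta(K,P_2)=0.
\]
\end{thm}

The necessity of this condition is essentially in \cite{K,PP}, and the new part
is its sufficiency. The image of $\theta(K,P)$ in ordinary homology is the
obstruction of Park and Powell. They credit versions of it to Cochran, Harvey,
Orr and Teichner; for $P=0$ it appears in \cite[Section 10]{C}. We show that
the Park--Powell condition alone is not sufficient (Theorem~\ref{thm:PP}). We
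also show that Kim's converse does hold when the Alexander polynomial has
degree at most two (Theorem~\ref{thm:quadratic}). This is a two-sided analogue
of the theorem of Davis, Martin, Otto and Park \cite{DMOP} that algebraically
slice knots of genus one are $(1)$-solvable.

Here is the idea of the proof of Theorem~\ref{thm:main}. We start with a
connected sum of many copies of a seed knot whose Alexander polynomial has the
factor $t^3-t-1$. The roots of this polynomial have product one, as for the
matrices of Cappell and Shaneson \cite{CS}. Therefore the third exterior power
of the Alexander module has many $t$-invariant elements. As in \cite{C,PP}, we
realize such elements by genetic modification with Borromean rings. By
Theorem~\ref{thm:criterion}, double $(1)$-solvability then becomes the problem
of splitting a module into two summands on which a given trilinear form
vanishes. We arrange that such a splitting yields an integer solution of a
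prescribed system of equations, and conversely. Finally we apply the negative
solution of Hilbert's tenth problem over $\Z$ \cite{M}. For an earlier use of
that theorem in topology, see \cite{CKMVW}.

The solutions we construct are smooth and the obstructions are topological, so
the results hold in both categories. We do not claim that the knots in
Theorem~\ref{thm:main}(1) are doubly slice. Thus we do not settle the decision
problem for double sliceness itself, or for $\F_{m,n}$ with $m,n\ge1.5$.

Section~\ref{sec:bordism} contains the proof of Theorem~\ref{thm:criterion}.
The knots are constructed in Section~\ref{sec:genetic}, and the trilinear
forms in Section~\ref{sec:forms}. We prove Theorem~\ref{thm:main} in
Section~\ref{sec:proof}. Section~\ref{sec:compare} compares our criterion with
the earlier necessary conditions.

\medskip
\noindent\textbf{Notation.} We write $M_K$ for the zero surgery on $K$, and
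put $\Lambda=\Z[t,t^{-1}]$ and $A_K=H_1(M_K;\Lambda)$. For a $\Lambda$-module
$B$, we write $B^t$ and $B_t$ for the invariants and coinvariants of $t$, and
$B_\Q=B\otimes\Q$. Exterior powers are taken over $\Z$, or over $\Q$ or $\C$
after extending scalars. The first two derived subgroups of a group $\pi$ are
$\pi'$ and $\pi''$.

\section{$(1,n)$-solvable knots and spin bordism}\label{sec:bordism}

We use the definition of $(n)$-solutions in \cite{COT1} only in the following
two ways. First, a slice disk exterior is an $(n)$-solution for every $n$.
Second, a \emph{$(1)$-solution} for $K$ is a compact connected spin 4-manifold
$W$ with $\partial W=M_K$ such that $H_1(M_K)\to H_1(W)$ is an isomorphism, and
such that there are classes $\ell_i,d_i\in H_2(W;\Lambda)$ which map to a basis
of $H_2(W)$ and have $\Lambda$-valued intersection numbers
$\ell_i\cdot\ell_j=0$ and $\ell_i\cdot d_j=\delta_{ij}$. (Over $\Lambda$ the
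self-intersection form of a spin manifold is determined by the intersection
form.) An $(n)$-solution with $n\ge1$ is a $(1)$-solution, so
$\F_{1,n}\subset\F_{1,1}$.

Let $\pi=\pi_1(M_K)$. A meridian of $K$ identifies $\pi/\pi''$ with
$A_K\rtimes\Z$. For a submodule $P\subset A_K$ we obtain an epimorphism
$\phi_P\colon\pi\to(A_K/P)\rtimes\Z$. The manifold $M_K$ has two spin
structures, and they differ on a neighborhood of the meridian. We always use
the one which agrees with that of $S^3$ on the knot exterior. It extends over
the trace of the surgery.

\begin{definition}\label{def:theta}
For a $\Lambda$-module $B$ let $\Omega(B)=\Omega_3^{\Spin}(B\rtimes\Z)$. This
is a functor of $B$. Put
\[
\theta(K,P)=[M_K,\phi_P]\in\Omega(A_K/P),\qquad
\theta(K)=\theta(K,0)\in\Omega(A_K).
\]
\end{definition}

Thus $\theta(K,P)$ is the image of $\theta(K)$. Smooth and topological spin
bordism agree in dimensions at most three, so we need not distinguish them.

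\begin{lem}\label{lem:vanish}
Let $W$ be a $(1)$-solution for $K$. If $A_K\to H_1(W;\Lambda)$ is onto with
kernel $P$, then $\theta(K,P)=0$.
\end{lem}

\begin{proof}
The group $\pi_1(W)/\pi_1(W)''$ is $(A_K/P)\rtimes\Z$, so $\phi_P$ extends over
$W$. Since $H^1(W;\Z/2)\cong H^1(M_K;\Z/2)$, both spin structures on $M_K$
extend over $W$.
\end{proof}

The converse holds for direct summands, with control of the fundamental group.

\begin{prop}\label{prop:realize}
Let $P$ be a Lagrangian which is a direct summand of $A_K$, and suppose
$\theta(K,P)=0$. Let $R$ be a finite subset of $\Ker\phi_P$. Then $K$ has a
smooth $(1)$-solution $W$ such that $\pi\to\pi_1(W)$ is onto and kills $R$, and
$A_K\to H_1(W;\Lambda)$ has kernel $P$.
\end{prop}

\begin{proof}
Write $M=M_K$ and $A=A_K$. Choose a connected smooth spin null-bordism $W$ of
$M$ with an extension $\psi$ of $\phi_P$. Any element of $\Ker\psi$ can be
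killed by surgery on a circle, preserving the spin structure and $\psi$. For
each member $g$ of a finite generating set of $\pi_1(W)$, choose $h\in\pi$ with
$\phi_P(h)=\psi(g)$ and kill $gh^{-1}$. Now $\pi\to\pi_1(W)$ is onto. Next kill
$R$, and finitely many elements of $\pi'$ whose classes generate $P$. Then
$H_1(M)\cong H_1(W)$ and $H_1(W;\Lambda)=A/P$.

We show that $H=H_2(W;\Lambda)$ is free. For every $\Lambda$-module $B$ and
every $i>2$ we have $H^i(W;B)\cong H_{4-i}(W,M;B)=0$. Hence $C_*(W;\Lambda)$ is
chain equivalent to a complex of finitely generated projective modules in
degrees $0,1,2$, and $H$ is the kernel of a map between projective modules.
Since $\Lambda$ has global dimension two, $H$ is projective. It is therefore
free \cite{Sw}.

Next we show that the intersection form on $H$ is nonsingular. We suppress the
involution on dual modules. The module $A$ has a square presentation matrix
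with nonzero determinant, and $A/P$ is isomorphic to a summand of $A$. So
$\Ext^2_\Lambda(A/P,\Lambda)=0$. Duality and the universal coefficient spectral
sequence give an exact sequence
\[
0\to\Ext^1_\Lambda(A/P,\Lambda)\to H_2(W,M;\Lambda)\to
\Hom_\Lambda(H,\Lambda)\to0 .
\]
Call the left-hand term $T$. It equals $\Hom_\Lambda(A/P,\Q(t)/\Lambda)$. The
boundary map $\partial\colon H_2(W,M;\Lambda)\to A$ is Poincar\'e dual to the
restriction $H^2(W;\Lambda)\to H^2(M;\Lambda)$, and the isomorphism
\[
A\cong H^2(M;\Lambda)\cong\Hom_\Lambda(A,\Q(t)/\Lambda)
\]
is the adjoint of the Blanchfield form. Hence $\partial T=P^\perp=P$, which is
the whole image of $\partial$. It follows that $H_2(W,M;\Lambda)$ is generated
by $T$ and the image of $H$. So the adjoint $H\to\Hom_\Lambda(H,\Lambda)$ of the
intersection form is onto. It is an isomorphism, since both modules are free of
the same rank.

Since $W$ is spin, the form is even and defines an element of $L_4(\Z[\Z])$.
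This group is infinite cyclic and detected by the ordinary signature \cite{Sh}.
As $t-1$ is invertible on $A/P$, we have $H_t\cong H_2(W)$, so the signature in
question is that of $W$. Gluing $W$ to the trace of the zero surgery gives a
closed smooth spin manifold with the same signature. By Rochlin's theorem this
signature is divisible by $16$. Connected sum with suitably oriented $K3$
surfaces makes it zero. Connected sum with copies of $S^2\times S^2$ then makes
the form hyperbolic. A hyperbolic basis shows that the resulting manifold is a
$(1)$-solution.
\end{proof}

\begin{prop}\label{prop:glue}
Let $V$ be an $(n)$-solution for $K$ such that $\pi\to\pi_1(V)$ is onto, and let
$Q$ be the kernel of $A_K\to H_1(V;\Lambda)$. Suppose that $A_K=P\oplus Q$ for a
Lagrangian $P$ with $\theta(K,P)=0$. Then $K$ is $(1,n)$-solvable.
\end{prop}

\begin{proof}
The kernel of $\pi\to\pi_1(V)$ lies in $\pi'$. It maps onto $Q$, because $\pi''$
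maps onto $\pi_1(V)''$. Choose elements $g_1,\dots,g_l$ which normally generate
$\pi'$ in $\pi$. We can write $g_j=r_jv_j$, where $v_j$ dies in $\pi_1(V)$ and
$r_j\in\pi'$ has its class in $P$. Let $W$ be given by
Proposition~\ref{prop:realize} for $R=\{r_1,\dots,r_l\}$. By van Kampen's
theorem, $\pi_1(W\cup_{M_K}V)$ is a quotient of $\pi$ in which every $g_j$ is
trivial. It maps onto $\Z$, so it is infinite cyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that $(W_1,W_2)$ is a double $(1)$-solution, and let $P_i$ be the kernel
of $A_K\to H_1(W_i;\Lambda)$. By \cite[Proposition 2.10]{K}, these two maps are
onto, the $P_i$ are Lagrangians, and $A_K=P_1\oplus P_2$.
Lemma~\ref{lem:vanish} gives $\theta(K,P_i)=0$. For the converse, apply
Proposition~\ref{prop:realize} to $P_2$ to get a $(1)$-solution $V$, and then
Proposition~\ref{prop:glue} to $V$ and $P_1$.
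\end{proof}

\begin{lem}\label{lem:sum}
The class $\theta(K\#K')\in\Omega(A_K\oplus A_{K'})$ is the sum of the images of
$\theta(K)$ and $\theta(K')$.
\end{lem}

\begin{proof}
Glue $M_K\times[0,1]$ to $M_{K'}\times[0,1]$ along the surgery solid tori at
level one. This is the usual cobordism from $M_K\amalg M_{K'}$ to $M_{K\#K'}$
(compare \cite{COT2}). The cores of the solid tori are meridians. So the spin
structures and the maps to $(A_K\oplus A_{K'})\rtimes\Z$ fit together, and they
restrict to the required ones on $M_{K\#K'}$.
\end{proof}

\section{The seed knot and genetic modification}\label{sec:genetic}

Let $\OO=\Z[\lambda]$, where $\lambda^3=\lambda+1$, and let $\K=\Q(\lambda)$.
The ring $\OO$ is the ring of integers of $\K$. It has discriminant $-23$ and is
a principal ideal domain. Both $\lambda$ and $1-\lambda$ are units. We let $t$
act on $\OO$ by $\lambda$, and write $\overline\OO$ for the same group with $t$
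acting by $\lambda^{-1}$.

Let $\sigma_1,\sigma_2,\sigma_3$ be the embeddings of $\K$ in $\C$, with
$\sigma_1$ real, and put $\lambda_j=\sigma_j(\lambda)$. Then
$\lambda_1\lambda_2\lambda_3=1$, $\lambda_1>1$ and
$|\lambda_2|=|\lambda_3|=\lambda_1^{-1/2}$. Comparing absolute values, and using
$\lambda_2\ne\lambda_3$, we find that
\begin{equation}\label{eq:resonance}
\lambda_i\lambda_j\lambda_k=1\iff\{i,j,k\}=\{1,2,3\},
\qquad \lambda_i\lambda_j\ne\lambda_k\ \text{ for all }i,j,k .
\end{equation}

Let $X$ be the $3\times3$ integer matrix of multiplication by $(1-\lambda)^{-1}$
on $\OO$. Start with the standard genus three surface for the unknot. It is a
disk with three $a$-bands and three $b$-bands, whose cores form a symplectic
basis. By clasping $a$-bands with $b$-bands we obtain a surface with Seifert
matrix
\[
\begin{pmatrix}0&X\\X^T-1&0\end{pmatrix}.
\]
Its boundary is the \emph{seed knot} $J$. The $a$-cores still form a zero-framed
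unlink, and so do the $b$-cores.

Both $X$ and $X-1$ are unimodular. The usual presentation of the Alexander
module therefore shows that $A_J\cong\OO\oplus\overline\OO$, where the meridians
of one family of bands form a $\Z$-basis of $\OO$, and those of the other family
a $\Z$-basis of $\overline\OO$. We name the families so that the meridians of the
$a$-bands span $\OO$. The push-offs of the $b$-cores then also span $\OO$, and
those of the $a$-cores span $\overline\OO$. Both summands are Lagrangians.

Fix $d\ge2$. Let $J_d$ be the connected sum of $d$ copies of $J$, with the
boundary connected sum $\Sigma$ as its Seifert surface. Its Alexander module is
\[
A=N\oplus\overline N,\qquad N=\Z^d\otimes\OO,\qquad
\overline N=\Z^d\otimes\overline\OO .
\]
For $I\subset\{1,\dots,d\}$ let $N_I\subset N$ and
$\overline N_I\subset\overline N$ be the sums of the coordinate summands indexed
by $I$. Then $P_I=N_I\oplus\overline N_{I^c}$ is a Lagrangian, where $I^c$ is the
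complement of $I$, and $A=P_I\oplus P_{I^c}$.

We now modify $J_d$. Given three distinct $a$-bands, choose a ball
$D^2\times[0,1]$ which meets $\Sigma$ in three vertical strips, one in each band.
A \emph{Borromean move} ties these strips, with zero framing, into the pure braid
whose closure is the Borromean rings, or into its inverse. The Seifert matrix
does not change. So the meridians of the bands identify the new Alexander module
and Blanchfield form with the old ones.

\begin{lem}\label{lem:move}
Let $\eta,\eta',\eta''\in N$ be the meridians of the three bands. A Borromean
move adds to $\theta$ the image of the class in $\Omega_3^{\Spin}(N)$ of a
3-torus which represents $\pm\eta\wedge\eta'\wedge\eta''\in H_3(N)=\ext3N$. The
braid and its inverse give opposite signs.
\end{lem}

\begin{proof}
This is the standard cobordism for string link infection; compare
\cite[Section 10]{C}. Let $K$ and $K'$ be the knots before and after the move.
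Let $H$ be the complement in the ball of three tubes around the strips. It is a
handlebody with $H_1(H)$ generated by $\eta,\eta',\eta''$. We obtain $M_{K'}$
from $M_K$ by replacing $H$ with the exterior $H'$ of the braid. The union
$H'\cup-H$ is zero surgery on the Borromean rings, which is $T^3$. Gluing
$M_K\times[0,1]$ and $T^3\times[0,1]$ along $H$ at level one gives a cobordism
from $M_K\amalg T^3$ to $M_{K'}$.

The inclusion $H\to T^3$ is an isomorphism on $H_1$. So the homomorphism
$\pi_1(H)\to N$ and the spin structure on $H$ extend uniquely over $T^3$. The
resulting map and spin structure on $M_{K'}$ are the required ones, as one sees
on the meridians of the knot and of the bands. The sign is given by the triple
linking number of the braid.
\end{proof}

Let $c\in\ext3N$. Expand it in the basis given by triples of meridians of
$a$-bands, and so write it as a sum of terms
$\pm\eta\wedge\eta'\wedge\eta''$ without cancellation. For each term choose a
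ball as above, disjoint from the others, and perform the corresponding Borromean
move four times in succession. We call the resulting knot $K(c)$. The four moves
in one ball contribute equal classes, so
\begin{equation}\label{eq:theta}
\theta(K(c))=\theta(J_d)+4\,i_*\tau .
\end{equation}
Here $i\colon N\to A\rtimes\Z$ is the inclusion, and
$\tau\in\Omega_3^{\Spin}(N)$ is a class with image $c$ in $H_3(N)$.

\begin{prop}\label{prop:ribbon}
If $c$ maps to zero in $\ext3(N/N_I)$, then $K(c)$ bounds a ribbon disk whose
exterior $V$ satisfies $\Ker(A\to H_1(V;\Lambda))=P_I$.
\end{prop}

\begin{proof}
Let $\mathcal L\subset\Sigma$ consist of the $b$-cores in the summands indexed by
$I$ and the $a$-cores in the other summands. It is a zero-framed unlink. Each
term of $c$ involves an $a$-band in a summand indexed by $I$. So each ball
contains at most two strands of $\mathcal L$. Deleting any strand of the
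Borromean braid makes it trivial. Hence $\mathcal L$ is still a zero-framed
unlink after the moves.

Cut the new Seifert surface along $\mathcal L$. The resulting connected planar
surface gives a cobordism, with saddles only, from $K(c)$ to two parallel copies
of $\mathcal L$. These form an unlink, and capping them off gives a ribbon disk.
The push-offs of $\mathcal L$ are null-homotopic in its exterior $V$, and they
span $P_I$. So the kernel contains $P_I$. For any slice disk the kernel has half
the rank of $A$. Since $A/P_I$ is torsion-free, the kernel equals $P_I$.
\end{proof}

The zero surgery maps onto the fundamental group of a ribbon disk exterior.
Taking $c=0$ and applying Lemma~\ref{lem:vanish}, we get
\begin{equation}\label{eq:coordinate}
\theta(J_d,P_I)=0\quad\text{for every }I .
\end{equation}
We need many more Lagrangians with this property. For $g\in GL_d(\Z)$, let
$\hat g$ act by $g\otimes1$ on $N$ and by $(g^{-1})^T\otimes1$ on $\overline N$.
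The Blanchfield form of $J_d$ is the orthogonal sum of $d$ copies of that of $J$,
so $\hat g$ is an isometry. Let $E_d(q)\subset GL_d(\Z)$ be the subgroup
generated by the elementary matrices with off-diagonal entry $q$.

\begin{prop}\label{prop:invariant}
There is an integer $q\ge2$, independent of $d$, such that
$\hat g_*\theta(J_d)=\theta(J_d)$ for all $g\in E_d(q)$.
\end{prop}

\begin{proof}
First let $d=2$. Consider the Wang sequence
\begin{equation}\label{eq:wang}
0\to(\ext3A_\Q)_t\to H_3(A\rtimes\Z;\Q)\to(\ext2A_\Q)^t\to0 .
\end{equation}
The automorphism $-1$ of $A$ acts by $-1$ on the left and by $+1$ on the right.
Its eigenspaces split the sequence, naturally in the module. Let $\gamma$ and
$\omega$ be the left and right components of the image of $\theta(J_2)$.

By \eqref{eq:resonance},
$(\ext3A_\Q)_t=(\ext3N_\Q)_t\oplus(\ext3\overline N_\Q)_t$. By
\eqref{eq:coordinate}, $\theta(J_2)$ vanishes modulo $\overline N$ and modulo
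$N$. Hence $\gamma=0$.

The class $\omega$ is represented by the capped-off Seifert surface. Up to sign
it is $\sum a_i\wedge b_i$, summed over the pairs of cores. If $v_1,v_2$ is the
standard basis of $\Z^2$, it therefore has the form
\[
(v_1\otimes v_1+v_2\otimes v_2)\otimes\omega_J\ \in\
(\Z^2\otimes\Z^2)\otimes(\OO\otimes\overline\OO)=N\otimes\overline N
\subset\ext2A .
\]
Every $\hat g$ fixes this element.

Thus $\hat g_*\theta(J_2)-\theta(J_2)$ vanishes in
$H_3(A\rtimes\Z;\Q)=\Omega(A)\otimes\Q$. The group $A\rtimes\Z$ is the
fundamental group of a torus bundle over the circle, so $\Omega(A)$ is finitely
generated. It follows that the $GL_2(\Z)$-orbit of $\theta(J_2)$ is finite.
Choose $q\ge2$ so that all $q$-th powers act trivially on this orbit.

Now let $d$ be arbitrary, and let $g$ be elementary with entry $q$ in position
$(j,k)$. By Lemma~\ref{lem:sum}, $\theta(J_d)$ is the sum of a copy of
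$\theta(J_2)$ in the summands $j,k$ and of copies of $\theta(J)$ in the other
summands. Each of these is fixed by $\hat g$.
\end{proof}

We fix this $q$ from now on. The next proposition summarizes what we need about
$\theta(K(c),P)$.

\begin{prop}\label{prop:dictionary}
Let $c\in(\ext3N)^t$.
\begin{enumerate}
\item If $g\in E_d(q)$ and $c$ maps to zero in $\ext3(N/gN_I)$, then
$\theta(K(c),\hat gP_I)=0$.
\item If $K(c)$ is doubly $(1)$-solvable, then $N=U_1\oplus U_2$ for
$\OO$-submodules $U_1,U_2$ such that $c$ maps to zero in each $\ext3(N/U_j)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{eq:coordinate} and Proposition~\ref{prop:invariant},
$\theta(J_d,\hat gP_I)=0$. Put $B=N/gN_I$. The image of $\tau$ in
$\Omega_3^{\Spin}(B)$ maps to zero in $H_3(B)$. By the Atiyah--Hirzebruch
spectral sequence, the kernel of $\Omega_3^{\Spin}(B)\to H_3(B)$ is an extension
of subquotients of $H_2(B;\Z/2)$ and $H_1(B;\Z/2)$. So it is killed by $4$. The
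map $N\to A/\hat gP_I$ factors through $B$, and the claim follows from
\eqref{eq:theta}.

(2) Let $A=P_1\oplus P_2$ be given by Theorem~\ref{thm:criterion}. The two
projections preserve $N$, since $N$ is the kernel of $t^3-t-1$ on $A$. Likewise
they preserve $\overline N$. So $N=U_1\oplus U_2$ with $U_j=P_j\cap N$, and the
projection $A\to N/U_j$ kills both $P_j$ and $\overline N$. Hence both
$\theta(K(c))$ and $\theta(J_d)$ map to zero in $\Omega(N/U_j)$. By
\eqref{eq:theta} and the sequence \eqref{eq:wang} for $N/U_j$, the image of $c$
vanishes in $(\ext3(N/U_j)_\Q)_t$. But $c$ is invariant and $t$ acts
semisimply, so this image vanishes in $\ext3(N/U_j)_\Q$. Finally, $\ext3(N/U_j)$
is torsion-free.
\end{proof}

\section{Trilinear forms and Diophantine equations}\label{sec:forms}

We regard the elements of $N_\Q=\K^d$ as $\K$-linear functionals on a second
copy of $\K^d$. Then $N$ is the $\OO$-dual of the lattice $\OO^d$. The embeddings
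$\sigma_j$ identify the three eigenspaces of $t$ on $N\otimes\C$ with $(\C^d)^*$.
By \eqref{eq:resonance}, $(\ext3N)^t\otimes\C$ is the tensor product of these
eigenspaces. So we identify it with the space of all trilinear forms on $\C^d$.
We call a form \emph{rational} if it lies in $(\ext3N_\Q)^t$.

Let $L$ be a $\K$-subspace or an $\OO$-submodule of $\K^d$. We call $L$
\emph{isotropic} for a form $c$ if
\[
c(\sigma_1u,\sigma_2v,\sigma_3w)=0\qquad\text{for all }u,v,w\in L .
\]
By decomposing into eigenspaces we see the following. If $U$ is a direct summand
of the $\OO$-module $N$, then $c\in(\ext3N)^t$ maps to zero in $\ext3(N/U)$ if and
only if the common kernel of the functionals in $U$ is isotropic for $c$.

Here is a supply of rational forms. For $\varphi\in N_\Q$ we have
\[
\varphi\wedge\lambda\varphi\wedge\lambda^2\varphi
=\delta\;\sigma_1\varphi\otimes\sigma_2\varphi\otimes\sigma_3\varphi ,
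\]
where $\delta\ne0$ is the Vandermonde determinant of
$\lambda_1,\lambda_2,\lambda_3$. Polarizing this identity shows that
\[
[\varphi_1,\varphi_2,\varphi_3]=\delta\sum_{\rho\in S_3}
\sigma_1\varphi_{\rho(1)}\otimes\sigma_2\varphi_{\rho(2)}\otimes
\sigma_3\varphi_{\rho(3)}
\]
is rational for all $\varphi_1,\varphi_2,\varphi_3\in N_\Q$. This bracket is
symmetric and $\Q$-trilinear.

Let $f_1,\dots,f_r\in\Z[x_1,\dots,x_s]$ have degree at most two. For an integer
$e$ consider the system
\begin{equation}\label{eq:system}
f_1(x)=e,\qquad f_2(x)=\dots=f_r(x)=0 .
\end{equation}
Put $h=3k+2s+r$ and $d=s+2h$, where $k$ is a positive integer so large that
$k^2>3d+1$. Name the $d$ coordinate functionals
\[
\xi_1,\dots,\xi_s;\qquad y,z_1,\dots,z_{h-1};\qquad w_1,\dots,w_h .
\]
We use the following subspaces of $\K^d$, and the subspaces of $\C^d$ with the
same equations:
\[
D=\{y=z=0\},\quad D_0=D\cap\{\xi=0\},\quad
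F=\{w=0\},\quad F_0=F\cap\{\xi=0\}.
\]
Thus $D$ and $F$ have dimension $s+h$, while $D_0$ and $F_0$ have dimension $h$.
For $x\in\Q^s$ put
\[
L_x=F\cap\{\xi_i=x_iy\text{ for all }i\}.
\]

\begin{prop}\label{prop:encode}
There are $c',c''\in(\ext3N)^t$ such that, for every integer $e$, the element
$c_e=c'+ec''$ has the following properties.
\begin{enumerate}
\item $D$ is isotropic for $c_e$.
\item If $x\in\Q^s$ solves \eqref{eq:system}, then $L_x$ is isotropic for $c_e$.
\item If $\OO^d$ is the direct sum of two submodules which are isotropic for
$c_e$, then \eqref{eq:system} has a solution in $\Z^s$.
\end{enumerate}
\end{prop}

We build $c_e$ from two parts. The first contains the equations. Homogenize
$f_1-e,f_2,\dots,f_r$ to quadratic forms $Q_1,\dots,Q_r$ in $\xi$ and $y$. Define
$[z_j,Q_j]$ by linearity from $[z_j,\varphi\chi]=[z_j,\varphi,\chi]$, where
$\varphi$ and $\chi$ are coordinate functionals. Put
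\[
T_e=\sum_{j=1}^r[z_j,Q_j]
+\sum_{i=1}^s\bigl([z_{r+i},\lambda\xi_i,y]-[z_{r+i},\xi_i,\lambda y]\bigr).
\]
This is an affine function of $e$, so it makes sense for $e\in\C$. The second sum
will force the unknowns to be rational numbers.

The second part is a generic form which excludes unwanted splittings. Let $\GG$
be the space of trilinear forms on $\C^d$ which vanish on $D\times D\times D$ and
on $F\times F\times F$. It is the complexification of the kernel of a $\Q$-linear
map on $(\ext3N_\Q)^t$. So its rational elements are Zariski dense in it.

\begin{lem}\label{lem:generic}
There is a rational $G\in\GG$ such that, for every $e$, every subspace
$L\subset\K^d$ of dimension at least $h$ which is isotropic for $T_e+G$ lies in
$D$ or in $F$.
\end{lem}

\begin{proof}
Note that a product $\varphi_1\otimes\varphi_2\otimes\varphi_3$ lies in $\GG$
whenever one factor vanishes on $D$ and another vanishes on $F$. We claim that,
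for $G$ outside a proper Zariski closed subset of $\GG$, the form $c=T_e+G$ has
the following two properties for all $e\in\C$.
\begin{enumerate}
\item[(a)] If $Y_1,Y_2,Y_3\subset\C^d$ are $k$-dimensional subspaces, each meeting
both $D$ and $F$ trivially, then $c$ does not vanish on $Y_1\times Y_2\times Y_3$.
\item[(b)] If $v\notin D$, then the bilinear form $c(v,\cdot,\cdot)$ has rank
greater than $h-k$ on $D_0$. If $v\notin F$, it has rank greater than $h-k$ on
$F_0$.
\end{enumerate}
For fixed $Y_1,Y_2,Y_3$ as in (a), the products just mentioned show that
restriction from $\GG$ to the trilinear forms on $Y_1\times Y_2\times Y_3$ is
onto. So the $G$ violating (a) for given $(e,Y_1,Y_2,Y_3)$ form an affine subspace
of codimension $k^3$. These data vary in a variety of dimension at most
$3kd+1<k^3$. Hence all $G$ violating (a) lie in a proper closed subset.

Similarly, fix $v\notin D$. Taking $\varphi_1$ to vanish on $D$ but not on $v$,
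and $\varphi_2,\varphi_3$ among the $w_j$, we see that $G\mapsto G(v,\cdot,\cdot)$
maps $\GG$ onto the bilinear forms on $D_0$. Matrices of size $h$ and rank at most
$h-k$ have codimension $k^2$, and $(e,v)$ varies in dimension $d+1<k^2$. The case
$v\notin F$ is symmetric. This proves the claim. Choose a rational $G$ with both
properties.

Now let $L$ be as in the statement. Suppose that both $L\cap D$ and $L\cap F$ have
codimension at least $k$ in $L$. Since $\K$ is infinite, some $k$-dimensional
subspace of $L$ meets both trivially. The complex spans of its three conjugates
contradict (a).

So we may suppose that $L\cap D$ has codimension less than $k$ in $L$, the other
case being symmetric. Then $L\cap D_0$ has codimension less than $k+s$ in $D_0$.
For $v\in L$, the form $c(\sigma_1v,\cdot,\cdot)$ vanishes on
$\sigma_2(L\cap D_0)\times\sigma_3(L\cap D_0)$. Its rank on $D_0$ is therefore
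less than $2(k+s)\le h-k$. By (b), $v\in D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:encode}]
Let $G$ be as in Lemma~\ref{lem:generic}. Put $c_e=\nu(T_e+G)$, where the positive
integer $\nu$ clears the denominators of the constant term and of the coefficient
of $e$.

Every bracket in $T_e$ contains some $z_j$, and $G$ vanishes on $D$. This gives
(1).

For (2), note that $G$ vanishes on $L_x\subset F$. On $L_x$ we may replace $\xi_i$
by $x_iy$. Then $[z_j,Q_j]$ becomes $Q_j(x,1)[z_j,y,y]=0$. The $i$-th term of the
second sum becomes $x_i([z_{r+i},\lambda y,y]-[z_{r+i},y,\lambda y])=0$.

For (3), suppose $\OO^d=L_1\oplus L_2$ with both summands isotropic. One of them
has rank at least $d/2\ge h$. By Lemma~\ref{lem:generic} it lies in $D$ or in $F$,
so it has rank at most $s+h$. Hence the other has rank at least $h$, and it too
lies in $D$ or in $F$. Together they span $\K^d$, so we may assume $L_1\subset D$
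and $L_2\subset F$.

Since $y$ and $z$ vanish on $L_1$, the map $(y,z)\colon L_2\to\OO^h$ is onto.
Choose $u\in L_2$ with $y(u)=1$ and $z(u)=0$, and put $x_i=\xi_i(u)\in\OO$. Choose
$v_j\in L_2$ with $z_l(v_j)=1$ for $l=j$ and $z_l(v_j)=0$ otherwise. As $G$
vanishes on $F$, we have
\[
T_e(\sigma_1v_j,\sigma_2u,\sigma_3u)=0\qquad\text{for all }j .
\]
Only the terms with $z_j$ in the first place contribute to the left side. For
$j=r+i$ the equation reads
\[
\delta\,(\lambda_2-\lambda_3)(\sigma_2x_i-\sigma_3x_i)=0 .
\]
An irrational element of a cubic field has three distinct conjugates. So
$x_i\in\Q\cap\OO=\Z$. For $j\le r$ the equation now reads $2\delta\,Q_j(x,1)=0$.
Thus $x$ is an integer solution of \eqref{eq:system}.
\end{proof}

\section{The proof of the main theorem}\label{sec:proof}

Proposition~\ref{prop:dictionary}(1) applies only to the group $E_d(q)$. So we
first choose equations which are adapted to $q$.

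\begin{lem}\label{lem:equations}
Let $S$ be a recursively enumerable set of non-negative integers. There are
polynomials $f_2,\dots,f_r\in\Z[x_1,\dots,x_s]$ of degree at most two such that,
for $e\ge0$, the system
\[
x_1=qe,\qquad f_2(x)=\dots=f_r(x)=0
\]
has a solution in $q\Z^s$ if $e\in S$, and has no solution in $\Z^s$ if
$e\notin S$.
\end{lem}

\begin{proof}
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{M}, there is an
integer polynomial $p(u_1,\dots,u_l)$ such that $e\in S$ if and only if $p$ has an
integer zero with $u_1=e$. Introduce a new unknown for each monomial in the $u_i$
of degree between $2$ and $\max(q,\deg p)$. Impose quadratic equations which
express each of these as the product of some $u_i$ and a monomial of lower degree.
The equation $p=0$ becomes linear. We get a system of degree at most two, which has
an integer solution with $u_1=e$ if $e\in S$.

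Conversely, suppose that it has a solution with $u_1=e$ and with all entries in
$\frac1q\Z$. Then $u_i^q\in\frac1q\Z$ for every $i$. Since $2^q>q$, each $u_i$ is
an integer, and so $e\in S$. To finish, let the $x_i$ be $q$ times the unknowns,
and clear denominators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:encode} to $f_1=x_1$ and the polynomials of
Lemma~\ref{lem:equations}. Define
\[
K_e=K(c_{qe}).
\]
The data $q,d,c',c''$ are fixed, so a diagram of $K_e$ can be computed from $e$.
All these knots have the Seifert matrix of $J_d$, which is hyperbolic.

Let $I$ index the coordinates $y,z_1,\dots,z_{h-1}$. The common kernel of $N_I$ is
$D$. By Propositions~\ref{prop:encode}(1) and~\ref{prop:ribbon}, $K_e$ has a ribbon
disk exterior $V$ with kernel $P_I$.

Suppose $e\in S$, and let $x\in q\Z^s$ be a solution of the system. Let $g$ send
each $\xi_i$ to $\xi_i-x_iy$ and fix the other coordinate functionals. Then
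$g\in E_d(q)$. Put $P=\hat gP_{I^c}$, which is a Lagrangian. Since $g$ preserves
$N_I$, the isometry $\hat g$ preserves $P_I$. Therefore $A=P\oplus P_I$.

The module $gN_{I^c}$ is spanned by the $w_j$ and the $\xi_i-x_iy$, so its common
kernel is $L_x$. By Proposition~\ref{prop:encode}(2), $c_{qe}$ maps to zero in
$\ext3(N/gN_{I^c})$. Proposition~\ref{prop:dictionary}(1) gives $\theta(K_e,P)=0$.
The manifold $V$ is an $(n)$-solution for every $n$, and
$\pi_1(M_{K_e})\to\pi_1(V)$ is onto. By Proposition~\ref{prop:glue}, $K_e$ is
$(1,n)$-solvable for every $n$. This proves (1).

Now suppose that $K_e$ is doubly $(1)$-solvable. Let $N=U_1\oplus U_2$ be given by
Proposition~\ref{prop:dictionary}(2), and let $L_j\subset\OO^d$ be the common kernel
of $U_j$. Then $\OO^d=L_1\oplus L_2$, and both summands are isotropic for $c_{qe}$.
By Proposition~\ref{prop:encode}(3) the system has an integer solution. So $e\in S$,
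which proves (2).

Finally take $S$ to be non-recursive, and let $n\ge1$. Since
$\F_{1,n}\subset\F_{1,1}$, the knot $K_e$ lies in $\F_{1,n}$ if and only if
$e\in S$. An algorithm for $\F_{1,n}$ would therefore decide $S$.
\end{proof}

\section{Comparison with the earlier obstructions}\label{sec:compare}

For small Alexander modules the bordism condition in Theorem~\ref{thm:criterion}
holds automatically, and Kim's question has a positive answer.

\begin{thm}\label{thm:quadratic}
Suppose that the Alexander polynomial of $K$ has degree at most two. Then $K$ is
doubly $(1)$-solvable if and only if its Blanchfield form is hyperbolic.
\end{thm}

\begin{proof}
One direction is \cite[Proposition 2.10]{K}. For the other, let
$A_K=P_1\oplus P_2$ with Lagrangian summands, and put $B=A_K/P_j$. This is a
torsion-free abelian group of rank at most one, so $H_i(B)=0$ for $i\ge2$. Moreover
$t-1$ is invertible on $B$. Hence $B\rtimes\Z\to\Z$ is an isomorphism on integral
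homology, and therefore on spin bordism.

The knot $K$ is algebraically slice, so it has a $(0)$-solution \cite{COT1}. This is
a spin null-bordism of $M_K$ over $\Z$, for either spin structure. Thus
$\theta(K,P_j)=0$, and Theorem~\ref{thm:criterion} applies.
\end{proof}

Park and Powell \cite[Theorem 1.4]{PP} proved that a doubly $(1)$-solvable knot
satisfies the following condition. The rational Alexander module is the direct sum
of two Lagrangians, and for each of them, with $P\subset A_K$ its intersection with
the integral module, the fundamental class of $M_K$ vanishes in
$H_3((A_K/P)\rtimes\Z)$. Our last result shows that the splitting must be required
over $\Z$.

\begin{thm}\label{thm:PP}
There is an algebraically doubly slice ribbon knot which satisfies the Park--Powell
condition but is not doubly $(1)$-solvable.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:encode} with $r=s=1$ and $f_1=(1+q^2)x_1$. Put
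$K=K(c_q)$, and define $I$ as in Section~\ref{sec:proof}. As before, $K$ is
algebraically doubly slice and ribbon, and $\theta(K,P_I)=0$. The equation
$(1+q^2)x_1=q$ has no integer solution. By Propositions~\ref{prop:dictionary}(2)
and~\ref{prop:encode}(3), $K$ is not doubly $(1)$-solvable.

Let $g\in E_d(q)$ be the elementary transformation $\xi_1\mapsto\xi_1-qy$ followed
by $y\mapsto y-q\xi_1$. Then $g\xi_1=(1+q^2)\xi_1-qy$. So the common kernel of
$gN_{I^c}$ is $L_x$ for the rational solution $x=q/(1+q^2)$. By
Propositions~\ref{prop:encode}(2) and~\ref{prop:dictionary}(1), the Lagrangian
$P=\hat gP_{I^c}$ has $\theta(K,P)=0$.

Over $\Q$, the modules $N_I$ and $gN_{I^c}$ are complementary in $N$, and hence so
are their annihilators in $\overline N$. Thus $A_\Q=(P_I)_\Q\oplus P_\Q$. Both $P_I$
and $P$ are direct summands of $A$, so each is the intersection of $A$ with its
rational span. Passing from spin bordism to homology gives the Park--Powell
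condition.
\end{proof}

\end{document}
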